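\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\dive}{\operatorname{div}}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\XX}{\mathcal X}
\newcommand{\FF}{\mathcal F}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A short proof of the continuous dependence on the geometry\\
and of the convergence of fixed point iterations\\
in a fluid-structure interaction problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a two-dimensional incompressible Newtonian fluid in a channel with a viscoelastic wall, and the iteration in which the computed wall deformation serves as the geometry of the next step. We give a short proof that the weak solution depends Lipschitz continuously on the prescribed geometry and on the boundary pressures, and we deduce Hundertmark's theorem that the iteration converges for small times. After a Piola transformation all solutions lie in one space, and the classical uniqueness argument for the Navier--Stokes equations handles all terms but one. That term is controlled by showing that weak solutions have slightly more than half a derivative in time. The weight in Hundertmark's continuous dependence estimate has to be supplemented by the inflow and outflow pressures: an example shows that the estimate is false without them.
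\end{abstract}

{\bf keywords}: fluid-structure interaction, continuous dependence on data, Banach fixed point theorem, Piola transformation, time regularity

\section{Introduction}

In a fluid-structure interaction problem the domain of the fluid is one of the unknowns. A natural way to treat this geometric nonlinearity is to prescribe the motion of the boundary, solve the resulting problem, and take the computed deformation as the next prescribed motion. Weak solutions were found as fixed points by compactness arguments in \cite{CDEG,HLN}, but such arguments say nothing about the iterates. Filo and Zau\v{s}kov\'a \cite{FZ} proved that the iterates converge for a penalized and artificially compressible approximation of a planar channel flow. Hundertmark \cite{H} treated the incompressible problem itself. Her main estimate asserts that the weak solution depends Lipschitz continuously on the prescribed deformation, with a constant that is small for small times.

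The proof in \cite{H} follows Guidoboni, Guidorzi and Padula \cite{GGP}. One solution is carried to the domain of the other by a map that preserves solenoidality, and the resulting error terms are expanded and estimated one by one. The delicate point of such a comparison is the time derivative. The map does not preserve kinetic energy, so the time derivative of one solution is paired with a field that is not solenoidal, while the weak formulation controls it only on solenoidal fields. Schwarzacher and Sroczinski \cite{SS} pointed this out for \cite{GGP}. In their own stability theorem they assume that one time derivative belongs to the dual of a full Sobolev space. For a rigid body in a planar fluid, Glass and Sueur \cite{GS} first establish additional regularity of the velocity and the pressure. In \cite[Section 3.2]{H} the weak formulation is multiplied at this point by a variable matrix. This step is not justified, because the pressure then no longer drops out.

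We give a complete proof that uses neither the pressure nor any regularity theory for the Stokes system.

\subsection{Mathematical model}

The fluid occupies the domain $\{0<x_1<L,\ 0<x_2<R_0(x_1)+\eta(x_1,t)\}$, where $R_0\in C^2[0,L]$ is positive. Its velocity $v$ and pressure $p$ satisfy
\[
\rho(\partial_tv+v\cdot\nabla v)=\dive {\bf T},\qquad \dive v=0,\qquad {\bf T}=2\mu e(v)-p{\bf I},
\]
with $e(v)$ the symmetric gradient. The wall is clamped at both ends. On the wall $v=(0,\dot\eta)$ and
\[
E\big(\ddot\eta-a\eta''+b\eta+c\dot\eta''''-aR_0''\big)=-{\bf T}n\cdot e_2-P_w .
\]
Dots denote derivatives in time and primes derivatives along the channel. The numbers $\rho,\mu,E,a,b,c$ are positive constants. The bottom is an axis of symmetry. At the inflow and outflow, $v_2=0$ and $2\mu\partial_1v_1-p-\frac\rho2v_1^2=-P_{in/out}$. The system starts from rest with $\eta=0$.

Our argument has three steps. First, the Piola transformation puts all solutions into a single space, so that the viscous and convective terms are covered by one inequality of the kind used by Lions and Prodi \cite{LP}. Second, we apply this inequality to one solution at two different times, and obtain a little more than half a time derivative. Third, this gain makes the critical term a convergent dyadic sum.

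The tools are classical. The Piola transformation is used for related problems in \cite{GGP,LR} and in the appendix of \cite{H}. The estimate of time increments is that of Alt and Luckhaus \cite{AL}. Doubling of variables is due to Kruzhkov \cite{Kr}, and was applied to the time variable alone by Otto \cite{Ot}. The dyadic sum is a version of Young's integral \cite{Yo}.

Section \ref{sec:lin} recalls the problem with prescribed geometry. Section \ref{sec:dep} states the continuous dependence estimate, compares it with that of \cite{H}, and proves it. Section \ref{sec:fix} deduces the convergence of the iteration. The appendix shows why the estimate of \cite{H} must be amended.

\section{The problem with prescribed geometry}\label{sec:lin}

Let $D=(0,L)\times(0,1)$, with top $S_w$, bottom $S_c$ and lateral sides $S_{in},S_{out}$. We use the spaces
\[
U(T)=L^\infty(0,T;L^2(D))\cap L^2(0,T;H^1(D)),\quad
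Z(T)=H^1(0,T;H^2_0)\cap W^{1,\infty}(0,T;L^2),
\]
the second one over $(0,L)$, and the norms
\[
\|\delta\|_{Y(T)}=\|\delta\|_{L^\infty(0,T;H^2)}+\|\dot\delta\|_{L^\infty(0,T;L^2)},\qquad
\|\delta\|_{Z(T)}=\|\delta\|_{Y(T)}+\|\dot\delta\|_{L^2(0,T;H^2)} .
\]
Fix $\alpha>0$. A \emph{geometry} is a function
\begin{equation}\label{geom}
h=R_0+\delta\ge\alpha,\qquad \delta\in Z(T).
\end{equation}
The boundary pressures $q=(q_{in},q_{out},q_w)$ are given in $L^2(0,T;L^2(S_{in})\times L^2(S_{out})\times L^2(S_w))$, and $\|q\|$ denotes their spatial norm.

The velocity is pulled back to $D$ by $u(y,t)=v(y_1,hy_2,t)$. The gradient then becomes $\nabla_h=(\partial_1-y_2h'h^{-1}\partial_2,\,h^{-1}\partial_2)$, and we define $\dive_h$ and $e_h$ accordingly. Write $\sigma\psi=\psi_2|_{S_w}$ and $\nu=\mu/\rho$, and put
\begin{gather*}
V_h=\{\psi\in H^1(D)^2:\ \dive_h\psi=0,\ \psi_1=0\text{ on }S_w,\ \psi_2=0\text{ on }\partial D\setminus S_w,\ \sigma\psi\in H^2_0\},\\
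(\!(u,\psi)\!)_h=\nu\int_Dh\,e_h(u):e_h(\psi),\qquad
b_h(u,z,\psi)=\frac12\int_Dh\big[(u\cdot\nabla_hz)\cdot\psi-(u\cdot\nabla_h\psi)\cdot z\big].
\end{gather*}

\subsection{Weak solutions and their existence}

A \emph{weak solution} for the data $(h,q)$ is a pair $(u,\eta)\in U(T)\times Z(T)$ with $u(t)\in V_{h(t)}$, $\dot\eta=\sigma u$ and $\eta(0)=0$, such that
\begin{multline}\label{weak}
\int_0^T\Big\{-\int_D\big(hu\cdot\dot\psi+\dot h\,\partial_2(y_2u)\cdot\psi\big)+(\!(u,\psi)\!)_h+b_h(u,u,\psi)
+\int_{S_{out}}hq_{out}\psi_1-\int_{S_{in}}hq_{in}\psi_1\\
+\int_0^L\Big[\big(q_w+\tfrac12\dot h\dot\eta\big)\xi
+E\big(-\dot\eta\dot\xi+c\dot\eta''\xi''+a\eta'\xi'+b\eta\xi-aR_0''\xi\big)\Big]\Big\}\,dt=0 .
\end{multline}
Here $\psi\in H^1(0,T;H^1(D)^2)$ is any function with $\psi(t)\in V_{h(t)}$, $\xi:=\sigma\psi\in H^1(0,T;H^2_0)$ and $\psi(T)=0$. This is the formulation of \cite[Section 2.1]{H}, with the time derivatives moved onto the test function so that it contains the initial conditions. A weak solution of the coupled problem is one for which $\delta=\eta$.

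For all data $(h,q)$ a weak solution exists, see \cite[Theorem 5.1]{HLN} and the appendix of \cite{H}. Remark \ref{rem:exist} below gives an independent proof.

\section{Continuous dependence on the geometry}\label{sec:dep}

Let $h=R_0+\delta$ and $\tilde h=R_0+\tilde\delta$ be two geometries. As in \cite{H}, velocities are compared through the matrix
\[
\RR=\begin{pmatrix}h/\tilde h&0\\-y_2\tilde h\,(h/\tilde h)'&1\end{pmatrix}.
\]

\begin{theorem}[Continuous dependence on data]\label{thm:main}
Let $(u,\eta)$ and $(\tilde u,\tilde\eta)$ be weak solutions for the data $(h,q)$ and $(\tilde h,\tilde q)$. Let $N$ bound the norms of $\delta,\tilde\delta,\eta,\tilde\eta$ in $Z(T)$ and of $u,\tilde u$ in $U(T)$. Then, for $0<t\le T$,
\begin{equation}\label{main}
\|\RR u-\tilde u\|_{U(t)}^2+\|u-\tilde u\|_{U(t)}^2+\|\eta-\tilde\eta\|_{Z(t)}^2
\le C\Big(t^{1/2}\!\int_0^t\|q-\tilde q\|^2ds+\omega_*(t)\|h-\tilde h\|_{Y(t)}^2\Big),
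\end{equation}
where
\[
\omega_*(t)=t^{1/2}\int_0^t\|q\|^2ds+t^2\|R_0''\|_{L^2}^2 .
\]
Moreover,
\begin{equation}\label{weights}
\omega_*(t)\le C\Big(\omega(t)+\int_0^t\|q_{in}\|_{L^2}^2+\|q_{out}\|_{L^2}^2\,ds\Big),
\end{equation}
where
\[
\omega(t)=\int_0^t\|u\|_{H^1}+\|u\|_{H^1}^2+\|\dot h\|_{W^{1,\infty}}^2+\|\dot{\tilde h}\|_{L^\infty}^2+\|q_w\|_{L^2}^2\,ds .
\]
The constant $C$ depends only on $\alpha$, $N$, an upper bound for $T$, and $L,R_0,\nu,E,a,b,c$.
\end{theorem}

The hypotheses are those of \cite[Theorem 3.1]{H}. The left-hand side of \eqref{main} dominates the one there, and the differences of the data are measured in the same norms. The statements differ in two respects.
\begin{itemize}
\item[i)] In \cite{H} the weight is $\omega(t)$ alone. In that form the estimate is false, as Appendix \ref{app} shows. By \eqref{weights} it holds once $q_{in}$ and $q_{out}$ are included in $\omega$ in the same way as $q_w$.
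\item[ii)] Our constant depends on the full norms of the spaces in which the geometries and solutions are assumed to lie. The list in \cite{H} omits the norms in $L^2(0,T;H^1)$ and $H^1(0,T;H^2)$ and those of $\eta,\tilde\eta$, although $\|u\|_{L^2(0,T;H^1)}$ enters the Gronwall factor there as well. All these norms are bounded along the iteration.
\end{itemize}

In this section $t$ is fixed, $s$ and $r$ denote running times, and $\lesssim$ means an inequality up to a constant as in the theorem. A bar denotes a difference, for example $\bar h=h-\tilde h$. We put $Q=\omega_*(t)^{1/2}$.

\subsection{Test functions in a fixed space}

Ladyzhenskaya's inequality and the fundamental theorem of calculus in $y_1$ give
\begin{equation}\label{lady}
\|\phi\|_{L^4(D)}^2+\sup_{y_1}\|\phi(y_1,\cdot)\|_{L^2(0,1)}^2\lesssim\|\phi\|_{L^2(D)}\|\phi\|_{H^1(D)} .
\end{equation}
Hence $\|\gamma\phi\|_{H^1(D)}\lesssim\|\gamma\|_{H^1(0,L)}\|\phi\|_{H^1(D)}$ for $\gamma=\gamma(y_1)$. It follows that the Piola matrix
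\[
P_h=\begin{pmatrix}1/h&0\\y_2h'/h&1\end{pmatrix}
\]
and its inverse are bounded operators on $L^2(D)$, $L^4(D)$ and $H^1(D)$, and that these operators depend Lipschitz continuously on $h\in H^2(0,L)$.

For $\psi=P_h\phi$ we have $h\dive_h\psi=\dive\phi$ and $h\psi\cdot\nabla_h=\phi\cdot\nabla$. Since $h=R_0$ and $h'=R_0'$ at $y_1=0,L$, the matrix $P_h$ maps the space
\begin{multline*}
V=\{\phi\in H^1(D)^2:\ \dive\phi=0,\ \phi_1=0\text{ on }S_w,\ \phi_2=0\text{ on }S_c,\\
R_0\phi_2+y_2R_0'\phi_1=0\text{ on }S_{in}\cup S_{out},\ \sigma\phi\in H^2_0\}
\end{multline*}
onto $V_h$, and $\sigma P_h\phi=\sigma\phi$. The space $V$ does not depend on $h$. The test functions in \eqref{weak} are exactly the functions $P_h\phi$ with $\phi\in H^1(0,T;V)$ and $\phi(T)=0$. Note also that $\RR=P_{\tilde h}P_h^{-1}$.

Let $(\cdot,\cdot)$ be the scalar product of $L^2(D)^2$ and let $G_h=hP_h^TP_h$. On $V$ we define
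\begin{align*}
m_h(w,\phi)&=(G_hw,\phi)+E\int_0^L\sigma w\,\sigma\phi,\\
A_h(w,\phi)&=(\!(P_hw,P_h\phi)\!)_h+cE\int_0^L(\sigma w)''(\sigma\phi)'',\\
B_h(v,w,\phi)&=\tfrac12(v\cdot\nabla P_hw,P_h\phi)-\tfrac12(v\cdot\nabla P_h\phi,P_hw),\\
l_h(w,\phi)&=(hP_hw,\dot P_h\phi)+\big(\dot h\,\partial_2(y_2P_hw),P_h\phi\big)-\tfrac12\int_0^L\dot h\,\sigma w\,\sigma\phi,\\
\langle f,\phi\rangle&=\int_{S_{in}}q_{in}\phi_1-\int_{S_{out}}q_{out}\phi_1+\int_0^L(EaR_0''-q_w)\,\sigma\phi .
\end{align*}
We also set $\NN_h(w)=A_h(w,\cdot)+B_h(w,w,\cdot)$ and $\langle\KK\eta,\phi\rangle=E\int_0^L(b\eta-a\eta'')\sigma\phi$. For any bilinear form we abbreviate $m(\phi,\phi)$ to $m[\phi]$.

Put $w=P_h^{-1}u$, so that $\eta(s)=\int_0^s\sigma w$. Test \eqref{weak} with $\theta(s)P_h\phi$, where $\theta$ is scalar and $\phi\in V$. Such products span a dense set of test functions, so \eqref{weak} is equivalent to the following equation in $V^*$:
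\begin{equation}\label{eq}
m_h(w(s),\cdot)=\int_0^sg\quad\text{for a.e. }s,\qquad g=-\NN_h(w)-\KK\eta+l_h(w,\cdot)+f .
\end{equation}

\subsection{Estimates of the forms}

On $V$ we use
\[
|\phi|^2=\|\phi\|_{L^2}^2+\|\sigma\phi\|_{L^2}^2,\qquad
\|\phi\|^2=\|\phi\|_{H^1}^2+\|\sigma\phi\|_{H^2}^2+t^{-1}|\phi|^2,\qquad
|\phi|_*^2=|\phi|\,\|\phi\| .
\]
The term $t^{-1}|\phi|^2$ only serves to keep track of the powers of $t$. It gives $|\phi|\le t^{1/4}|\phi|_*$, and so $|\phi|\lesssim|\phi|_*\lesssim\|\phi\|$.

For functions of time, $|\phi|_2$, $|\phi|_\infty$ and $\|\phi\|_2$ denote the corresponding $L^2$ and $L^\infty$ norms over $(0,t)$. Let $\XX$ be the space with norm $\|\phi\|_\XX=|\phi|_\infty+\|\phi\|_2$. For general vector fields on $D$, such as products with a matrix, $|\cdot|$ is just the norm of $L^2(D)$.

For $s<0$ we extend the geometries by their initial values and everything else by zero, so that \eqref{eq} remains valid. We write $\phi^\tau(s)=\phi(s-\tau)$ and $\Delta_\tau\phi=\phi-\phi^\tau$. Finally, $\kappa=\|\dot h\|_{H^2}+\|\dot{\tilde h}\|_{H^2}$, so that $\|\kappa\|_{L^2(0,t)}\lesssim1$.

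\begin{lemma}\label{lem:forms}
For $v,w,\tilde w,\phi\in V$ the following hold.

{\rm(a)} $|\phi|^2\lesssim m_h[\phi]\lesssim|\phi|^2$, $\ |\dot m_h(w,\phi)|\lesssim\kappa|w||\phi|$, $\ 2l_h[\phi]=\dot m_h[\phi]$, and
\[
|l_h(w,\phi)|\lesssim(\kappa|w|+\|w\|)|\phi|_*,\qquad
|\langle f,\phi\rangle|\lesssim\big(\|q\|+t^{1/4}\|R_0''\|_{L^2}\big)|\phi|_* .
\]

{\rm(b)} $\|\phi\|^2\lesssim A_h[\phi]+t^{-1}|\phi|^2$, and
\[
|A_h(w,\phi)|\lesssim\|w\|\|\phi\|,\qquad
|B_h(v,w,\phi)|\lesssim|v|_*\big(\|w\||\phi|_*+|w|_*\|\phi\|\big).
\]
The last two bounds hold for $A_h-A_{\tilde h}$ and $B_h-B_{\tilde h}$ with the extra factor $\|\bar h\|_{H^2}$.

{\rm(c)} If $|w|\lesssim1$, then with $d=w-\tilde w$, $\lambda=t^{-1}+\|w\|^2$ and some $c_0>0$,
\[
\langle\NN_h(w)-\NN_{\tilde h}(\tilde w),d\rangle\ge c_0\|d\|^2-C\lambda|d|^2-C\|\bar h\|_{H^2}^2\|w\|^2 .
\]
Here $h$ and $\tilde h$ may also be the values of one geometry at two different times.

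{\rm(d)} With $\bar G=G_h-G_{\tilde h}$,
\begin{gather*}
|(l_h-l_{\tilde h})(w,\phi)|+|(\dot{\bar G}w,\phi)|\lesssim\|\bar h\|_{Y(t)}(\kappa|w|+\|w\|)\|\phi\|,\\
|\bar G\phi|\lesssim\|\bar h\|_{Y(t)}|\phi|,\qquad |(\Delta_\tau\bar G)\phi|\lesssim\tau^{1/2}\|\bar h\|_{Y(t)}\|\phi\| .
\end{gather*}
\end{lemma}

\begin{proof}
(a) The matrix $G_h$ is bounded and uniformly positive definite, and $\|\dot G_h\|_{L^\infty}\lesssim\kappa$. For $\psi=P_h\phi$, integration by parts in $y_2$ gives $2(\dot h\,\partial_2(y_2\psi),\psi)=(\dot h\psi,\psi)+\int_0^L\dot h(\sigma\phi)^2$, whence $2l_h[\phi]=\dot m_h[\phi]$. The bound for $f$ follows from \eqref{lady}. Both $l_h(w,\phi)$ and $(\dot G_hw,\phi)$ are sums of terms
\begin{equation}\label{types}
\int_D\gamma\dot h\,w_i\phi_j,\qquad\int_D\gamma\dot h'w_i\phi_j,\qquad\int_D\gamma\dot h\,\partial_2w_i\,\phi_j,\qquad\int_0^L\dot h\,\sigma w\,\sigma\phi,
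\end{equation}
where $\gamma$ is a polynomial in $y_2,h^{\pm1},h'$. By \eqref{lady} the third is $\lesssim\|\dot h\|_{L^2}\|w\||\phi|_*$. The others are $\lesssim\kappa|w||\phi|$.

(b) The upper bounds follow from H\"older's inequality, \eqref{lady} and the mapping properties of $P_h$. Korn's inequality on Lipschitz domains \cite{Ni} gives $\|\psi\|_{H^1}^2\le C\big((\!(\psi,\psi)\!)_h+\|\psi\|_{L^2}^2\big)$ for each positive $h\in C^1[0,L]$. This inequality is stable under small $C^1$ perturbations of $h$, and our functions $h\ge\alpha$ range over a relatively compact subset of $C^1[0,L]$. So the constant is uniform, and the lower bound follows.

(c) Since $B_{\tilde h}(\tilde w,d,d)=0$, the left-hand side equals
\[
A_{\tilde h}[d]+B_{\tilde h}(d,w,d)+\langle\NN_h(w)-\NN_{\tilde h}(w),d\rangle .
\]
By (b) and $|w|_*^2\lesssim\|w\|$, the last two terms are bounded by a constant times
\[
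\|w\||d|_*^2+|w|_*|d|_*\|d\|+\|\bar h\|_{H^2}\|w\|\big(\|d\|+|w|_*|d|_*\big).
\]
By Young's inequality this is at most $\eps\|d\|^2+C_\eps\|w\|^2(|d|^2+\|\bar h\|_{H^2}^2)$. Now use the lower bound in (b).

(d) In \eqref{types}, replacing $\gamma$ by the difference of its values for $h$ and $\tilde h$ produces the factor $\|\bar h\|_{H^2}$. Next replace $\dot h$ by $\dot{\bar h}$, and integrate the second term by parts in $y_1$, using that $\dot{\bar h}$ vanishes at $0$ and $L$. By \eqref{lady}, all four terms are then $\lesssim\|\dot{\bar h}\|_{L^2}\|w\|\|\phi\|$. This proves the first bound.

For the other two, write $\bar G=\gamma_0\bar h+\gamma_1\bar h'$, where the entries of $\gamma_j$ are polynomials in $y_2,h^{\pm1},\tilde h^{\pm1},h',\tilde h'$. Then $\|\gamma_j\|_{L^\infty}\lesssim1$, $\|\Delta_\tau\gamma_j\|_{L^\infty}\lesssim\tau^{1/2}$, and
\[
\|\Delta_\tau\bar h\|_{H^1}^2\lesssim\|\Delta_\tau\bar h\|_{L^2}\|\Delta_\tau\bar h\|_{H^2}\lesssim\tau\|\bar h\|_{Y(t)}^2 .
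\]
It remains to apply \eqref{lady} to $\phi$.
\end{proof}

For $g:(0,t)\to V^*$, let $\|g\|_\dagger$ be the infimum of $\|k_1\|_{L^2}+\|k_2\|_{L^{4/3}}$ over all functions $k_1,k_2\ge0$ of time such that $|\langle g,\phi\rangle|\le k_1\|\phi\|+k_2|\phi|_*$ for all $\phi\in V$. Since the $L^4(0,t)$ norm of $|\phi|_*$ is at most $(|\phi|_\infty\|\phi\|_2)^{1/2}$, H\"older's inequality gives
\begin{equation}\label{dual}
\int_0^t|\langle g,\phi\rangle|\,ds\le\|g\|_\dagger\big(\|\phi\|_2\|\phi\|_\XX\big)^{1/2}\qquad(\phi\in\XX).
\end{equation}
In the same way, Lemma \ref{lem:forms} shows that for $v,w\in\XX$ and $\eta=\int_0^s\sigma w$,
\begin{equation}\label{sizes}
\begin{gathered}
\|A_h(w,\cdot)\|_\dagger+\|l_h(w,\cdot)\|_\dagger+\|\KK\eta\|_\dagger\lesssim\|w\|_\XX,\\
\|B_h(v,w,\cdot)\|_\dagger\lesssim\|v\|_\XX\|w\|_\XX,\qquad\|f\|_\dagger\lesssim Q .
\end{gathered}
\end{equation}

\subsection{Increments in time}

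\begin{lemma}\label{lem:incr}
Let $z\in\XX$ and $F\in L^2(0,t;L^2(D)^2)$. Suppose that $p:=m_h(z,\cdot)+(F,\cdot)$ equals $\int_0^sg$, where $\|g\|_\dagger<\infty$. Then, for a.e.\ $r\in(0,t)$ and all $\tau\in(0,t]$,
\begin{gather}
m_h[z](r)=\int_0^r\big(2\langle g,z\rangle-\dot m_h[z]\big)ds-\lim_{\tau\to0}\frac1\tau\int_0^r(\Delta_\tau F,z+z^\tau)\,ds,\label{chain}\\
|\Delta_\tau z|_2^2\lesssim\tau\|g\|_\dagger\big(\|\Delta_\tau z\|_2\|z\|_\XX\big)^{1/2}+\tau^2\|z\|_\XX^2+|\Delta_\tau F|_2^2 .\label{AL}
\end{gather}
\end{lemma}

\begin{proof}
We have
\[
\int_0^\tau g^\theta\,d\theta=\Delta_\tau p=m_h(\Delta_\tau z,\cdot)+(\Delta_\tau m_h)(z^\tau,\cdot)+(\Delta_\tau F,\cdot).
\]
Apply this to $\Delta_\tau z$ and integrate over $(0,t)$. Then \eqref{dual}, the bound $\|\Delta_\tau m_h\|_{L^2(0,t)}\lesssim\tau$ and Young's inequality give \eqref{AL}. Applying it to $z+z^\tau$ instead, we obtain
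\[
\int_0^\tau\langle g^\theta,z+z^\tau\rangle\,d\theta=\Delta_\tau(m_h[z])+(\Delta_\tau m_h)(z^\tau,z)+(\Delta_\tau F,z+z^\tau).
\]
Integrate over $(0,r)$, where $r$ is a Lebesgue point of $m_h[z]$, divide by $\tau$, and let $\tau\to0$. The left-hand side tends to $2\int_0^r\langle g,z\rangle$ by \eqref{dual}, since translations are continuous in $\|\cdot\|_2$ and bounded in $|\cdot|_\infty$. Also $\tau^{-1}\Delta_\tau m_h\to\dot m_h$ in $L^2(0,t)$. This gives \eqref{chain}.
\end{proof}

Apply \eqref{chain} with $F=0$ to \eqref{eq}. Since $2l_h[w]=\dot m_h[w]$ and $B_h(w,w,w)=0$, we get the energy identity
\begin{equation}\label{energy}
\frac12m_h[w](r)+\int_0^rA_h[w]\,ds+\frac E2\big(a\|\eta'\|_{L^2}^2+b\|\eta\|_{L^2}^2\big)(r)=\int_0^r\langle f,w\rangle\,ds .
\end{equation}
The right-hand side is $\lesssim Q\|w\|_\XX$. By Lemma \ref{lem:forms}(b),
\begin{equation}\label{apriori}
\|w\|_\XX\lesssim Q,
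\end{equation}
and this constant depends on $N$ only through $\|\delta\|_{Z(T)}$. We also have $\|w\|_\XX\lesssim1$, by the choice of $N$. Hence $\|g\|_\dagger\lesssim Q$ by \eqref{sizes}, and \eqref{AL} yields
\begin{equation}\label{half}
|\Delta_\tau w|_2\lesssim\tau^{1/2}Q .
\end{equation}
The next lemma improves the exponent. Any positive gain would be enough for us.

\begin{lemma}\label{lem:gain}
For $0<\eps\le t$ we have $|\Delta_\eps w|_2\lesssim\eps^{1/2}(\eps/t)^{1/32}Q$.
\end{lemma}

\begin{proof}
Write $m=m_h$. For fixed $v\in V$, \eqref{eq} and \eqref{chain} give
\[
\frac d{ds}m[w-v]=2\langle g,w-v\rangle-\dot m(w+v,w-v).
\]
This identity may be integrated between any two times outside a null set that does not depend on $v$. Let $W=w(r)-w(s)$ and $\Sigma=\{0<r<r_0,\ r-\eps<s<r\}$. We integrate the identity over $\Sigma$ in two ways: in the variable $r$ with $v=w(s)$, and in the variable $s$ with $v=w(r)$. The boundary terms on $r=s$ and on $r=0$ vanish. Adding the results, we find for a.e.\ $r_0$
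\begin{multline}\label{double}
y(r_0)+\int_0^{r_0}(\Delta_\eps m)[\Delta_\eps w]\,dr\\
=\iint_\Sigma\Big\{2\langle g(r)-g(s),W\rangle-\big(\dot m(r)-\dot m(s)\big)\big(w(r)+w(s),W\big)\Big\},
\end{multline}
where $y(r)=\int_{r-\eps}^rm(r)[W]\,ds$.

By \eqref{half}, the integral on the left is $O(\eps^{3/2}Q^2)$. To the terms $\NN_h$ on the right we apply Lemma \ref{lem:forms}(c), with $h(r)$ and $h(s)$ as the two geometries. Since $\|h(r)-h(s)\|_{H^2}^2\lesssim\eps$, they contribute at most
\[
-2c_0\iint_\Sigma\|W\|^2+C\int_0^{r_0}\lambda y\,dr+C\eps^2Q^2 .
\]
By Lemma \ref{lem:forms}(a) and \eqref{apriori}, all other terms of the integrand are bounded by $(k(r)+k(s))|W|_*$, for a function $k$ with $\|k\|_{L^2}\lesssim t^{-1/4}Q$. By H\"older's inequality and \eqref{half} they contribute at most
\[
2\|k\|_{L^2}\int_0^\eps|\Delta_\tau w|_2^{1/2}\|\Delta_\tau w\|_2^{1/2}d\tau\lesssim\eps(\eps/t)^{1/4}Q^2 .
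\]
As $\int_0^t\lambda\lesssim1$, Gronwall's lemma applied to \eqref{double} gives
\[
\int_0^\eps\|\Delta_\tau w\|_2^2\,d\tau\lesssim\eps(\eps/t)^{1/4}Q^2 .
\]
Averaging the inequality $\|\Delta_\eps w\|_2\le\|\Delta_\tau w\|_2+\|\Delta_{\eps-\tau}w\|_2$ over $\tau\in(0,\eps)$, we obtain $\|\Delta_\eps w\|_2\lesssim(\eps/t)^{1/8}Q$. Inserting this into \eqref{AL} finishes the proof.
\end{proof}

We can now pair the time derivative of $w$ with fields that are not solenoidal. Put
\[
[\psi]_{1/2}=\sup_{0<\tau\le t}\tau^{-1/2}|\Delta_\tau\psi|_2,\qquad\tau_n=2^{-n}t .
\]

\begin{lemma}\label{lem:young}
For every $\psi\in L^\infty(0,t;L^2(D)^2)$, $r\le t$ and $n\ge0$,
\[
\Big|\frac1{\tau_n}\int_0^r(\Delta_{\tau_n}w,\psi)\,ds\Big|\lesssim Q\big(|\psi|_\infty+[\psi]_{1/2}\big).
\]
\end{lemma}

\begin{proof}
For $n=0$ this follows from \eqref{apriori}. Since $2\Delta_\tau-\Delta_{2\tau}=\Delta_\tau^2$, the integrals for $n$ and $n-1$, with their prefactors, differ by $(2\tau)^{-1}\int_0^r(\Delta_\tau\chi,\psi)\,ds$, where $\tau=\tau_n$ and $\chi=\Delta_\tau w$. Now
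\[
\Big|\int_0^r(\Delta_\tau\chi,\psi)\Big|=\Big|\int_{r-\tau}^r(\chi,\psi)-\int_0^r(\chi^\tau,\Delta_\tau\psi)\Big|
\le\tau^{1/2}|\chi|_2\big(|\psi|_\infty+[\psi]_{1/2}\big).
\]
By Lemma \ref{lem:gain} the difference is $\lesssim2^{-n/32}Q(|\psi|_\infty+[\psi]_{1/2})$, which is summable.
\end{proof}

\subsection{Subtraction of the equations and final estimate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\tilde w=P_{\tilde h}^{-1}\tilde u$ and $d=w-\tilde w$, and put
\[
\tn\phi=\|\phi\|_\XX+[\phi]_{1/2},\qquad
\Theta=\Big(t^{1/2}\int_0^t\|\bar q\|^2ds\Big)^{1/2}+Q\|\bar h\|_{Y(t)} .
\]
We claim that $\tn d\lesssim\Theta$. By \eqref{apriori} and \eqref{half}, applied to both solutions, $\tn w\lesssim Q$ and $\tn d<\infty$. Since $\Delta_\tau(\bar G\phi)=\bar G\Delta_\tau\phi+(\Delta_\tau\bar G)\phi^\tau$, Lemma \ref{lem:forms}(d) gives
\begin{equation}\label{mult}
|\bar G\phi|_\infty+[\bar G\phi]_{1/2}\lesssim\|\bar h\|_{Y(t)}\tn\phi .
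\end{equation}
Subtracting the equations \eqref{eq} for the two solutions, we get
\[
m_{\tilde h}(d,\cdot)+(\bar Gw,\cdot)=\int_0^s\bar g,\qquad
\bar g=-\big(\NN_h(w)-\NN_{\tilde h}(\tilde w)\big)-\KK\bar\eta+l_{\tilde h}(d,\cdot)+j,
\]
where $j=(l_h-l_{\tilde h})(w,\cdot)+\bar f$. Lemma \ref{lem:forms} and \eqref{sizes} give $\|j\|_\dagger\lesssim\Theta$ and $\|\bar g\|_\dagger\lesssim\|d\|_\XX+\Theta$. So Lemma \ref{lem:incr} applies with the geometry $\tilde h$, with $z=d$ and with $F=\bar Gw$.

Consider first the limit in \eqref{chain}, along $\tau=\tau_n$. As $\bar G$ is symmetric,
\[
\frac1\tau\int_0^r(\Delta_\tau F,d+d^\tau)=\int_0^r\Big(\frac{\Delta_\tau\bar G}\tau w^\tau,d+d^\tau\Big)+\frac1\tau\int_0^r\big(\Delta_\tau w,\bar G(d+d^\tau)\big).
\]
The first term tends to $2\int_0^r(\dot{\bar G}w,d)$, which is $O(\Theta\|d\|_2)$ by Lemma \ref{lem:forms}(d). The second is $O(\Theta\tn d)$, uniformly in $n$, by Lemma \ref{lem:young} and \eqref{mult}.

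In the rest of \eqref{chain}, the term $2l_{\tilde h}[d]$ cancels $\dot m_{\tilde h}[d]$, and $\int_0^r\langle\KK\bar\eta,d\rangle\ge0$. Lemma \ref{lem:forms}(c) therefore yields
\[
|d(r)|^2+\int_0^r\|d\|^2ds\lesssim\int_0^r\lambda|d|^2ds+\Theta^2+\Theta\tn d .
\]
By Gronwall's lemma, $\|d\|_\XX^2\lesssim\Theta^2+\Theta\tn d$. On the other hand, \eqref{AL} and \eqref{mult} give $[d]_{1/2}^2\lesssim\|d\|_\XX^2+\Theta^2$. Hence $\tn d^2\lesssim\Theta^2+\Theta\tn d$, which proves the claim. The estimate \eqref{main} follows, because
\[
\RR u-\tilde u=P_{\tilde h}d,\qquad u-\tilde u=P_{\tilde h}d+(P_h-P_{\tilde h})w,\qquad\bar\eta=\int_0^s\sigma d .
\]

For \eqref{weights} we may assume that $R_0''\not\equiv0$, and we need only bound $t^2$. Choose $\zeta\in C^\infty[0,L]$ with $\zeta'\in C_c^\infty(0,L)$ and $Ea\int_0^LR_0''\zeta'=1$. Choose a smooth $\chi$ with $\chi(0)=0$ and $\chi=1$ on $[\frac12\min R_0,\infty)$. Then $\phi=(-\partial_2,\partial_1)\big(\zeta(y_1)\chi(R_0y_2)\big)$ belongs to $V$, and $\sigma\phi=\zeta'$. By \eqref{eq},
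\[
\int_0^tm_h(w,\phi)\,ds=\int_0^t(t-s)\langle g,\phi\rangle\,ds,
\]
and the term with $R_0''$ contributes $t^2/2$ to the right-hand side. In the wall terms we move all derivatives onto $\zeta'$ and use $\|\dot\eta\|_{L^2}\lesssim\|u\|_{H^1}$. By \eqref{types}, $|l_h(w,\phi)|\lesssim\|\dot h\|_{W^{1,\infty}}\|u\|_{H^1}$. Thus
\[
t^2\lesssim\omega(t)+t\int_0^t\|q\|\,ds\lesssim\omega(t)+t\Big(\int_0^t\|q\|^2ds\Big)^{1/2},
\]
and Young's inequality gives \eqref{weights}.
\end{proof}

\begin{remark}[Existence]\label{rem:exist}
Take $t=T$ and replace $V$ in \eqref{eq} by increasing finite-dimensional subspaces with dense union. This gives systems of ordinary differential equations for $(w_n,\eta_n)$. Their solutions satisfy \eqref{energy}, so they are global and obey \eqref{apriori} and \eqref{half} uniformly in $n$. The norm $|\cdot|$ is compact with respect to $\|\cdot\|$. By the Aubin--Lions--Simon criterion \cite[Theorem 5]{Si}, a subsequence converges to some $w\in\XX$, weakly in $\|\cdot\|_2$ and strongly in $|\cdot|_2$. Then $|w_n-w|_*\to0$ in $L^2(0,T)$, so $B_h(w_n-w,w_n,\phi)\to0$ in $L^1(0,T)$ for each $\phi\in V$. All other terms pass to the limit by weak convergence, and $w$ solves \eqref{eq}.
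\end{remark}

\begin{corollary}[Uniqueness]\label{cor:uniq}
For given data $(h,q)$ there is exactly one weak solution.
\end{corollary}

\begin{proof}
Use Remark \ref{rem:exist}, and \eqref{main} with $\tilde h=h$ and $\tilde q=q$.
\end{proof}

\section{The fixed point iteration for the geometry}\label{sec:fix}

Let $q$ be given on some interval $(0,T_0)$, and fix $0<\alpha<\min R_0$ and $M>0$. For $T\le T_0$ consider the closed ball
\[
\mathcal B=\{\delta\in Z(T):\ \delta(0)=0,\ \|\delta\|_{Z(T)}\le M\}.
\]
The radius used in \cite{H} is $M=\min R_0-\alpha$. Every $\delta\in\mathcal B$ satisfies $\|\delta(s)\|_{H^2}\le T^{1/2}M$, so \eqref{geom} holds if $T$ is small. By Corollary \ref{cor:uniq} we can then define $\FF(\delta)=\eta$, where $(u,\eta)$ is the weak solution for the data $(R_0+\delta,q)$.

\begin{theorem}[Convergence of the iteration]
For all sufficiently small $T$, the map $\FF$ is a contraction of $\mathcal B$ into itself, with constant at most $CT^{1/4}$. The coupled problem has exactly one weak solution $(u^\star,\eta^\star)$ with $\eta^\star\in\mathcal B$. For any $\eta^0\in\mathcal B$, the iterates $\eta^k=\FF(\eta^{k-1})$ and the corresponding velocities $u^k$ satisfy
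\[
\|u^k-u^\star\|_{U(T)}+\|\eta^k-\eta^\star\|_{Z(T)}\le(CT^{1/4})^k\|\eta^0-\eta^\star\|_{Z(T)} .
\]
The constant $C$ does not depend on $T$, $k$ or $\eta^0$.
\end{theorem}

\begin{proof}
We have $\omega_*(T)\le CT^{1/2}$. By \eqref{apriori}, $\|u\|_{U(T)}+\|\eta\|_{Z(T)}\le CT^{1/4}$ uniformly for $\delta\in\mathcal B$. For small $T$ this is at most $M$. Then $\FF(\mathcal B)\subset\mathcal B$, and Theorem \ref{thm:main} applies with $N=M$ and $\tilde q=q$. It gives
\[
\|u-\tilde u\|_{U(T)}+\|\FF(\delta)-\FF(\tilde\delta)\|_{Z(T)}\le CT^{1/4}\|\delta-\tilde\delta\|_{Z(T)}\qquad(\delta,\tilde\delta\in\mathcal B).
\]
Banach's fixed point theorem now provides $\eta^\star$. The error bound follows by induction from the last inequality with $\delta=\eta^{k-1}$ and $\tilde\delta=\eta^\star$.
\end{proof}

\subsection*{Concluding remarks}

The gain in Lemma \ref{lem:gain} comes from the fact that boundary pressures in $L^2$ act continuously with respect to $|\cdot|_*$, and not only with respect to $\|\cdot\|$. The same lemma uses the H\"older continuity of $h$ with values in $H^2(0,L)$. We have not examined whether the constant in \eqref{main} can be made independent of the norms of the geometries in $H^1(0,T;H^2)$.

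\appendix
\section{The weight $\omega$ alone is not sufficient}\label{app}

We show that \eqref{main} fails if $\omega_*$ is replaced by $\omega$, even for $\tilde q=q$ and $\delta(0)=\tilde\delta(0)=0$, and even if $C$ may depend on $N$. The idea is that a short pressure pulse creates a potential flow which depends on the geometry but dissipates almost no energy.

Let $R_0\equiv1$, $E=\cot1$ and $T=2$. Take $h\equiv1$ and $\tilde h=1+\eps\vartheta(s)\beta(y_1)$. Here $\beta\in C_c^\infty(0,L)$ is nonnegative and not identically zero, and $\vartheta$ is smooth with $\vartheta=0$ near $0$ and $\vartheta=1$ on $[1,2]$. Write $m$ and $\tilde m$ for the forms $m_h$ and $m_{\tilde h}$ at times $s\ge1$. Put
\[
\pi=e^{-y_1}\cos y_2,\qquad z=-\nabla\pi=e^{-y_1}(\cos y_2,\sin y_2).
\]
The field $z$, with its trace $\sigma z$, belongs to the completion $H$ of $V$ in the norm $|\cdot|$. To see this, approximate the two factors of its stream function $-e^{-y_1}\sin y_2$ in $H^1$ by smooth functions $\zeta(y_1)$ and $\chi(y_2)$ with $\zeta'\in C_c^\infty(0,L)$ and $\chi(0)=\chi'(1)=0$. Since $E\sigma z=\pi$ on $S_w$, integration by parts gives
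\[
m(z,\phi)=\int_{S_{in}}\pi\phi_1-\int_{S_{out}}\pi\phi_1\qquad(\phi\in V).
\]
Define $\tilde z\in H$ by $\tilde m(\tilde z,\cdot)=m(z,\cdot)$. Then $\tilde m(z-\tilde z,z)=\tilde m[z]-m[z]$, and
\[
\frac d{d\eps}\Big|_{\eps=0}\tilde m[z]=\int_D\beta(z_2^2-z_1^2)+2y_2\beta'z_1z_2=-\cos2\int_0^L\beta e^{-2y_1}dy_1\ne0 .
\]
Hence $|z-\tilde z|\ge c_1\eps$ for small $\eps$, with $c_1>0$.

For both solutions let $q_w=0$. Let $q_{in}$ and $q_{out}$ be the traces of $\pi/\tau$ for $1<s<1+\tau$, and zero at other times. Then $f=\tau^{-1}m(z,\cdot)$ during the pulse. By \eqref{energy}, both solutions vanish for $s<1$, and $N$ can be chosen independently of $\tau$ and $\eps$. By \eqref{eq}, both have representatives that are weakly continuous in $H$.

Fix $\eps$ and let $\tau\to0$. For fixed $\phi\in V$, all terms of $\langle g,\phi\rangle$ other than $\langle f,\phi\rangle$ are bounded in $L^{4/3}(0,2)$, by \eqref{sizes}. Their integrals over the pulse therefore tend to zero, and \eqref{eq} gives
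\[
w(1+\theta\tau)\rightharpoonup\theta z,\qquad\tilde w(1+\theta\tau)\rightharpoonup\theta\tilde z\qquad\text{in }H\quad(0\le\theta\le1).
\]
By \eqref{energy} and weak lower semicontinuity,
\[
\frac12m[w(1+\tau)]+\int_1^{1+\tau}A_h[w]\,ds\le\int_0^1m\big(z,w(1+\theta\tau)\big)\,d\theta\longrightarrow\frac12m[z].
\]
The lower limit of the first term is at least $\frac12m[z]$. So the second term tends to zero, and hence so does $\int_0^{1+\tau}\|u\|_{H^1}^2ds$. Consequently
\[
\omega(1+\tau)\to\int_0^1\|\dot{\tilde h}\|_{L^\infty}^2ds=O(\eps^2),\qquad\|h-\tilde h\|_{Y(1+\tau)}^2=O(\eps^2).
\]
On the other hand, $\liminf|w(1+\tau)-\tilde w(1+\tau)|^2\ge|z-\tilde z|^2\ge c_1^2\eps^2$. Suppose that the estimate with the weight $\omega$ held for almost all $t$. By weak continuity it would bound $|w-\tilde w|^2$ at time $1+\tau$ as well. We would obtain $\eps^2\le C\eps^4$ for all small $\eps$, which is impossible.

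\begin{thebibliography}{99}

\bibitem{AL} H.~W. Alt, S. Luckhaus, Quasilinear elliptic-parabolic differential equations, Math. Z. 183 (1983), 311--341.

\bibitem{CDEG} A. Chambolle, B. Desjardins, M.~J. Esteban, C. Grandmont, Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate, J. Math. Fluid Mech. 7 (2005), 368--404.

\bibitem{FZ} J. Filo, A. Zau\v{s}kov\'a, 2D Navier--Stokes equations in a time dependent domain with Neumann type boundary conditions, J. Math. Fluid Mech. 12 (2010), 1--46.

\bibitem{GS} O. Glass, F. Sueur, Uniqueness results for weak solutions of two-dimensional fluid-solid systems, Arch. Ration. Mech. Anal. 218 (2015), 907--944.

\bibitem{GGP} G. Guidoboni, M. Guidorzi, M. Padula, Continuous dependence on initial data in fluid-structure motions, J. Math. Fluid Mech. 14 (2012), 1--32.

\bibitem{H} A. Hundertmark, On the convergence of fixed point iterations for the moving geometry in a fluid-structure interaction problem, arXiv:1608.01864.

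\bibitem{HLN} A. Hundertmark-Zau\v{s}kov\'a, M. Luk\'a\v{c}ov\'a-Medvid'ov\'a, \v{S}. Ne\v{c}asov\'a, On the existence of weak solution to the coupled fluid-structure interaction problem for non-Newtonian shear-dependent fluid, J. Math. Soc. Japan 68 (2016), 193--243.

\bibitem{Kr} S.~N. Kruzhkov, First order quasilinear equations in several independent variables, Math. USSR Sb. 10 (1970), 217--243.

\bibitem{LR} D. Lengeler, M. R\r{u}\v{z}i\v{c}ka, Weak solutions for an incompressible Newtonian fluid interacting with a Koiter type shell, Arch. Ration. Mech. Anal. 211 (2014), 205--255.

\bibitem{LP} J.-L. Lions, G. Prodi, Un th\'eor\`eme d'existence et unicit\'e dans les \'equations de Navier--Stokes en dimension 2, C. R. Acad. Sci. Paris 248 (1959), 3519--3521.

\bibitem{Ni} J.~A. Nitsche, On Korn's second inequality, RAIRO Anal. Num\'er. 15 (1981), 237--248.

\bibitem{Ot} F. Otto, $L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations, J. Differential Equations 131 (1996), 20--38.

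\bibitem{SS} S. Schwarzacher, M. Sroczinski, Weak-strong uniqueness for an elastic plate interacting with the Navier Stokes equation, arXiv:2003.04049.

\bibitem{Si} J. Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. 146 (1987), 65--96.

\bibitem{Yo} L.~C. Young, An inequality of the H\"older type, connected with Stieltjes integration, Acta Math. 67 (1936), 251--282.

\end{thebibliography}

\end{document}
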